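\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\lott}{\Delta_{\mathrm s}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\bL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\wpr}{\succsim}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,\mathrm d}

\title{Costly ambiguity perception without unbounded utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
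Akita and Nakamura characterize a decision maker who chooses her set of priors at a cost. They assume finitely many states and a utility function that is unbounded in both directions. We show that neither assumption is needed. Their other six axioms characterize the model for any state space, any set of prizes, and any convex domain of bounded acts containing the constants, and none of the six can be dropped. When all simple acts are available, we also determine every representation of a preference, convex or not. There is a smallest feasible set, and the costs fill an interval whose endpoints are attained. Convex costs are unique for every preference exactly when utility is unbounded on at least one side. The characterization rests on a Blackwell-type dominance result, which also yields a representation without independence of constant acts.

\medskip\noindent JEL classification: D81.
\end{abstract}

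\section{Introduction}

The thought experiments behind theories of ambiguity use very few prizes. Two suffice for \citet{Ellsberg1961}, and the examples of \citet{Machina2009} need at most four. \citet{AN2026} propose a model that accommodates the typical choices in these experiments. Their decision maker (DM) ranks lotteries over acts. Before the lottery is drawn, she selects a set $M$ of priors, her \emph{ambiguity perception}, from a feasible family $\bM$ and pays $c(M)$. She values the realized act by its maxmin expected utility (MEU) over $M$, as in \citet{GS1989}. A lottery $P$ is thus worth
\begin{equation}\label{eq:cap}
\max_{M\in\bM}\Bigl[\int\Bigl(\min_{\mu\in M}\int u\circ f\dd\mu\Bigr)\dd P(f)-c(M)\Bigr].
\end{equation}

Their foundation for this model assumes a finite state space and includes an axiom that makes the range of $u$ the whole real line. It therefore does not cover a DM who faces finitely many prizes, as in the experiments above. Nor does it cover exponential or power utility for money, which is bounded on one side.

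To see that bounded stakes matter, take an urn of red and blue balls and two prizes, with utilities $0$ and $1$. Two DMs can each entertain all compositions of the urn for free. Each can convince herself that all balls are red, or that all are blue, at cost $2/3$. Settling on even odds costs $2/3$ for the first DM and $1/2$ for the second. Example~\ref{ex:bdd} extends these numbers to two convex cost functions that generate the same preference. Yet even odds belongs to every convex feasible set that represents this preference. So the uniqueness theorem of \citet{AN2026} fails with bounded utility.

Our first main result (Theorem~\ref{thm:rep}) shows that their characterization nevertheless survives. The six axioms other than unboundedness are equivalent to \eqref{eq:cap}, with no restriction on states or prizes and with no axiom added. The acts may form any convex set of bounded acts that contains the constants, such as the mixtures of the bets used in one experiment with constant acts. The list cannot be shortened, since the six axioms are logically independent (Proposition~\ref{prop:indep}). The key step (Proposition~\ref{prop:dom}) shows that monotonicity and the two axioms on the timing of randomization together say one thing: the DM prefers $P$ to $Q$ whenever every set of priors gives $P$ the higher expected MEU value.

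Our second main result (Theorem~\ref{thm:id}) describes all representations of a given preference. There are a set $\bM^\circ$ and functions $c^\star\le c^\circ$, all computed from certainty equivalents, such that a cost structure $(\bM,c)$ represents the preference if and only if $\bM\supseteq\bM^\circ$ and $c^\star\le c\le c^\circ$ on $\bM$. No convexity is imposed, so the result is new even with finitely many states and unbounded utility. Theorem~\ref{thm:cvx} gives the corresponding interval for convex costs. It collapses to a point for every preference exactly when $u$ is unbounded on at least one side.

Section~\ref{sec:disc} treats special cases, countably additive priors, and the dual model. It also shows what remains when independence of constant acts is dropped as well: the DM still optimizes her perception, but its cost need not be additive (Theorem~\ref{thm:gen}). Section~\ref{sec:lit} discusses earlier work. The Appendix contains the proofs.

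\section{Model}

\subsection{Primitives}

For a set $Y$, write $\lott(Y)$ for the probability measures on $Y$ with finite support, and $\delta[y]$ for the point mass at $y$. Let $\Omega$ be a nonempty set of \emph{states}, $\Sigma$ an algebra of \emph{events}, and $X$ a set of \emph{consequences}. An \emph{act} maps $\Omega$ to $\lott(X)$. It is \emph{simple} if it takes finitely many values, each on an event. Members of $\lott(X)$ are treated as constant acts. The \emph{ex post randomization} $\lambda f+(1-\lambda)g$ of two acts is their statewise mixture.

Fix a set $\cF$ of acts that contains the constant acts and is closed under ex post randomization. Call $\cF$ \emph{rich} if it contains every simple act. The primitive is a binary relation $\wpr$ on the set $\lott(\cF)$ of \emph{lotteries}, with symmetric part $\sim$ and asymmetric part $\succ$. The mixture $\lambda P+(1-\lambda)Q$ of two lotteries is their \emph{ex ante randomization}.

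Each $f\in\cF$ that is not simple is assumed to be bounded and measurable in the usual sense. That is, some $p,q\in\lott(X)$ satisfy $\delta[p]\wpr\delta[f(\omega)]\wpr\delta[q]$ for all $\omega$, and $\{\omega\mid\delta[f(\omega)]\wpr\delta[r]\}\in\Sigma$ for each $r\in\lott(X)$. The setting of \citet{AN2026} is the case in which $\Omega$ is finite, $\Sigma=2^\Omega$, and $\cF$ is rich.

\subsection{Representation}

Let $\Phi$ be the uniform closure of the finitely valued $\Sigma$-measurable real functions on $\Omega$. A \emph{prior} is a finitely additive probability on $\Sigma$. Let $\bK$ be the family of nonempty weak$*$ compact convex sets of priors, mixed by Minkowski addition. For $M\in\bK$ and $\phi\in\Phi$, put
\[
H_M(\phi)=\min_{\mu\in M}\int\phi\dd\mu .
\]
Give $\bK$ the topology of pointwise convergence of the functions $H_M$. It is compact (Lemma~\ref{lem:supp}), and for finite $\Omega$ this is the topology of the Hausdorff metric.

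A \emph{vNM function of $\wpr$} is a nonconstant mixture linear $u\colon\lott(X)\to\R$ such that $\delta[p]\wpr\delta[q]$ if and only if $u(p)\ge u(q)$. It is unique up to positive affine transformations, its range $I$ is an interval, and $u\circ f\in\Phi$ for each $f\in\cF$. The expected MEU value of $P$ under $M$ is
\[
V(P,M)=\int H_M(u\circ f)\dd P(f).
\]
It is affine in $P$, and affine and continuous in $M$.

A \emph{cost structure} $(\bM,c)$ consists of a nonempty compact $\bM\subseteq\bK$ and a lower semicontinuous $c\colon\bM\to[0,\infty]$ with minimum zero such that $c(L)\ge c(M)$ whenever $L\subseteq M$. It is \emph{convex} if both $\bM$ and $c$ are.

\begin{definition}\label{def:cap}
A \emph{costly ambiguity perception representation} of $\wpr$ is a pair $\langle u,(\bM,c)\rangle$, where $u$ is a vNM function of $\wpr$, $(\bM,c)$ is a cost structure, and $P\mapsto\max_{M\in\bM}[V(P,M)-c(M)]$ represents $\wpr$.
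\end{definition}

This is the definition of \citet{AN2026}, except that $u$ need not be onto $\R$. We shorten the name to \emph{representation}, and call a relation that has one a \emph{costly ambiguity perception preference}.

\section{Foundations}

\subsection{Characterization}

The axioms and their names are those of \citet{AN2026}, who take Axioms~\ref{ax:aepr} and~\ref{ax:irtc} from \citet{KZ2020}. Each is required for all $\kappa,\lambda\in[0,1]$, lotteries $P,Q,R$, acts $f,g\in\cF$, and constant acts $p,q$.

\begin{axiom}[Regularity]\label{ax:reg}
$\wpr$ is complete and transitive, and $\succ$ is nonempty. The sets $\{\alpha\in[0,1]\mid\alpha P+(1-\alpha)Q\wpr R\}$ and $\{\alpha\in[0,1]\mid R\wpr\alpha P+(1-\alpha)Q\}$ are closed.
\end{axiom}

\begin{axiom}[Monotonicity]\label{ax:mon}
If $\delta[f(\omega)]\wpr\delta[g(\omega)]$ in every state, then $\lambda\delta[f]+(1-\lambda)P\wpr\lambda\delta[g]+(1-\lambda)P$.
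\end{axiom}

The next two axioms compare the two timings. Mixing after the state is realized may hedge, but not when one of the acts is constant.

\begin{axiom}[Attraction to ex post randomization]\label{ax:aepr}
\[
\kappa\delta[\lambda f+(1-\lambda)g]+(1-\kappa)P\wpr\kappa\bigl(\lambda\delta[f]+(1-\lambda)\delta[g]\bigr)+(1-\kappa)P.
\]
\end{axiom}

\begin{axiom}[Indifference to randomization timing of constant acts]\label{ax:irtc}
The comparison in Axiom~\ref{ax:aepr} is an indifference when $g$ is constant.
\end{axiom}

The last two concern ex ante randomization alone.

\begin{axiom}[Ex ante aversion to randomization]\label{ax:eaar}
$P\wpr Q$ implies $P\wpr\lambda P+(1-\lambda)Q$.
\end{axiom}

\begin{axiom}[Independence of constant acts]\label{ax:ica}
$\lambda P+(1-\lambda)\delta[p]\wpr\lambda Q+(1-\lambda)\delta[p]$ implies $\lambda P+(1-\lambda)\delta[q]\wpr\lambda Q+(1-\lambda)\delta[q]$.
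\end{axiom}

Under Axioms~\ref{ax:reg}, \ref{ax:mon}, and~\ref{ax:irtc}, a vNM function $u$ exists and each $P$ is indifferent to some constant act $\bar P$ (Lemma~\ref{lem:vnm}). Put
\[
U(P)=u(\bar P),\qquad c^\star(M)=\sup_{P\in\lott(\cF)}[V(P,M)-U(P)].
\]
In any representation with vNM function $u$, the maximum in Definition~\ref{def:cap} equals $U(P)$, because it equals $u$ on constant acts.

\begin{theorem}\label{thm:rep}
Axioms~\ref{ax:reg}--\ref{ax:ica} hold if and only if $\wpr$ has a costly ambiguity perception representation. In that case, $\langle u,(\bK,c^\star)\rangle$ is a convex representation for each vNM function $u$ of $\wpr$.
\end{theorem}

Theorem 1 of \citet{AN2026} is the special case in which $\Omega$ is finite, $\cF$ is rich, and $I=\R$. Their seventh axiom thus does nothing but determine the range of $u$. No further axiom can be removed.

\begin{proposition}\label{prop:indep}
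Suppose that $|X|\ge2$, that $\Sigma\ne\{\emptyset,\Omega\}$, and that $\cF$ is the set of simple acts. For each of Axioms~\ref{ax:reg}--\ref{ax:ica}, some relation violates it and satisfies the other five.
\end{proposition}

The proof in \citet{AN2026} multiplies utility acts by arbitrarily large factors, which is impossible when $u$ is bounded. We use the following result instead. Say that $P$ \emph{dominates} $Q$ if $V(P,M)\ge V(Q,M)$ for all $M\in\bK$.

\begin{proposition}\label{prop:dom}
Assume Axiom~\ref{ax:reg}. Axioms~\ref{ax:mon}--\ref{ax:irtc} hold if and only if $\wpr$ has a vNM function and $P\wpr Q$ whenever $P$ dominates $Q$.
\end{proposition}

The idea comes from the comparison of experiments \citep{Blackwell1951,Blackwell1953}. If $P$ dominates $Q$, a minimax argument splits the acts of $Q$ into pieces and pools the pieces into bundles, one for each act of $P$. Each bundle is statewise worse than its act, up to constants that sum to zero. The axioms allow these operations at a small scale, and a cancellation property restores the original scale. Given Proposition~\ref{prop:dom}, Axioms~\ref{ax:eaar} and~\ref{ax:ica} make $U$ convex and bound its increments by those of $V$. A second minimax argument then finds an optimal perception at each lottery.

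\subsection{Identification}\label{sec:id}

Throughout this subsection, $\cF$ is rich, $\wpr$ is a costly ambiguity perception preference, and $u$ is a fixed vNM function of $\wpr$. Fixing $u$ loses nothing, since rescaling $u$ rescales costs by the same factor.

We read perceptions and costs off the marginal values of acts. Following \citet{Machina1982}, define the \emph{local utility} of $f$ at $P$ by
\[
v_P(f)=U(P)+\lim_{\lambda\downarrow0}\frac{U(\lambda\delta[f]+(1-\lambda)P)-U(P)}{\lambda}.
\]
The limit exists because $U$ is convex and Lipschitz along segments. Call $P$ \emph{smooth} if the restriction of $U$ to the finite-dimensional simplex $\lott(\supp P)$ is differentiable at $P$. One smooth lottery discloses the value of an optimal perception only on finitely many acts, so we pass to a limit.

\begin{definition}\label{def:rev}
A pair $(M,k)\in\bK\times\R$ is \emph{revealed} if, for each finite $S\subseteq\cF$ and $\varepsilon>0$, some smooth $P$ with $S\subseteq\supp P$ satisfies
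\[
|v_P(f)-(H_M(u\circ f)-k)|<\varepsilon\qquad\text{for all }f\in S.
\]
\end{definition}

Let $\bM^\circ$ be the closure of the set of perceptions that occur in revealed pairs. With $\inf\emptyset=\infty$, let
\[
c^\circ(M)=\inf\{k\mid(L,k)\text{ is revealed for some }L\subseteq M\}.
\]

\begin{theorem}\label{thm:id}\leavevmode
\begin{enumerate}
\item A cost structure $(\bM,c)$ forms a representation with $u$ if and only if $\bM^\circ\subseteq\bM$ and $c^\star\le c\le c^\circ$ on $\bM$.
\item For each compact $\bM$ with $\bM^\circ\subseteq\bM\subseteq\bK$, both $(\bM,c^\star|_\bM)$ and $(\bM,c^\circ|_\bM)$ are cost structures that form representations with $u$.
\item If $\Sigma$ is finite and $u$ is bounded, then $c^\star=c^\circ$ on $\bM^\circ$.
\end{enumerate}
\end{theorem}

Thus $\bM^\circ$ is the smallest feasible set among all representations, and both bounds on costs are sharp. With finitely many states and prizes, the representation on $\bM^\circ$ is unique.

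We next relate $\bM^\circ$ to the smallest convex feasible set of \citet{AN2026}. Write $P\wpr^*Q$ if $\lambda P+(1-\lambda)R\wpr\lambda Q+(1-\lambda)R$ for all $\lambda\in(0,1]$ and all lotteries $R$. Let $\bM^*$ be the closed convex hull of $\bM^\circ$.

\begin{proposition}\label{prop:multi}
$P\wpr^*Q$ if and only if $V(P,M)\ge V(Q,M)$ for all $M\in\bM^\circ$. The set $\bM^*$ is the only compact convex subset of $\bK$ that can replace $\bM^\circ$ in this statement.
\end{proposition}

Convexity tightens the upper bound on costs. Let $\cA=\{\alpha V(P,\cdot)\mid\alpha\ge0,\ P\in\lott(\cF)\}$. This is a convex cone of functions on $\bK$, whose members describe lotteries with hypothetically rescaled stakes. Define
\[
W(x)=\max_{L\in\bK}[x(L)-c^\circ(L)],\qquad\bar c(M)=\sup_{x\in\cA}[x(M)-W(x)].
\]

\begin{theorem}\label{thm:cvx}\leavevmode
\begin{enumerate}
\item A convex cost structure $(\bM,c)$ forms a representation with $u$ if and only if $\bM^*\subseteq\bM$ and $c^\star\le c\le\bar c$ on $\bM$. Both bounds are attained on each compact convex $\bM\supseteq\bM^*$.
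\item $\bar c(M)=c^\star(M)$ if, in some representation with $u$, the perception $M$ is optimal at a lottery that gives positive probability to a constant act.
\item If $u$ is unbounded above or below, then $\bar c=c^\star$.
\item If $u$ is bounded and $\Sigma\ne\{\emptyset,\Omega\}$, then some costly ambiguity perception preference with vNM function $u$ has $\bar c\ne c^\star$ on its set $\bM^*$.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) contain Theorem 2 of \citet{AN2026} and extend it to arbitrary state spaces and one-sided unboundedness. Part (ii) shows that even bounded stakes identify the convex costs of many perceptions. The following example proves part (iv).

\begin{example}\label{ex:bdd}
Normalize $\inf I=0$ and $\sup I=1$. Take an event $E$ and states $\omega_1\in E$, $\omega_0\notin E$. For $a,b\ge0$ with $a+b\le1$, let $M(a,b)$ be the set of priors $\theta\delta[\omega_1]+(1-\theta)\delta[\omega_0]$ with $a\le\theta\le1-b$. These sets form a compact convex family $\bM$. Writing $\phi_i(f)=u(f(\omega_i))$, we have
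\[
V(P,M(a,b))=\int\min\{\phi_0,\phi_1\}\dd P+a\,s(P)+b\,t(P),
\]
where $s(P)=\int(\phi_1-\phi_0)^+\dd P$ and $t(P)=\int(\phi_0-\phi_1)^+\dd P$. Bounded stakes give $s+t\le1$. Consider the convex cost structures on $\bM$ given by
\[
c_1(M(a,b))=\tfrac23(a+b),\qquad c_2(M(a,b))=\tfrac13(a+b)+\tfrac13\max\{a,b\}.
\]
Both costs are linear on each side of the line $a=b$. So it suffices to maximize over $(0,0)$, $(1,0)$, $(0,1)$, and $(\frac12,\frac12)$. The costs agree at the first three points. The last never beats $(0,0)$, since $(s+t)/2\le\frac12$. Hence both structures yield
\[
U=\int\min\{\phi_0,\phi_1\}\dd P+\max\{0,\ s-\tfrac23,\ t-\tfrac23\}.
\]

The three corners alone give a representation, so they include $\bM^\circ$. Under $c_1$, each corner is the only maximizer at some lottery: a constant act, a bet on $E$ with utility spread above $2/3$, or such a bet against $E$. By Theorem~\ref{thm:id}, a maximizer for $(\bM^\circ,c^\circ)$ is also one for $(\bM,c_1)$. Thus $\bM^\circ$ consists of the three corners, and $\bM^*=\bM$. At $M(\frac12,\frac12)\in\bM^*$, we obtain $c^\star\le c_2=\frac12<\frac23=c_1\le\bar c$.
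\end{example}

\section{Discussion}\label{sec:disc}

\subsection{Special cases}

Since $\bM^\circ$ is the smallest feasible set, restrictions on the model can be checked on $\bM^\circ$ alone. Two acts $f,g$ are \emph{comonotonic} if $\delta[f(\omega)]\succ\delta[f(\omega')]$ always implies $\delta[g(\omega)]\wpr\delta[g(\omega')]$. Write $rEp$ for the act equal to $r$ on $E$ and to $p$ elsewhere.

\begin{corollary}\label{cor:spec}
Let $\cF$ be rich and let $\wpr$ be a costly ambiguity perception preference.
\begin{enumerate}
\item $P\sim Q$ always implies $P\sim\lambda P+(1-\lambda)Q$ if and only if $\bM^\circ$ has one element.
\item Axiom~\ref{ax:aepr} holds with indifference for all pairs of acts if and only if each $M\in\bM^\circ$ is a singleton. It holds with indifference for all comonotonic pairs if and only if each $M\in\bM^\circ$ is the core of a convex capacity.
\item $P\wpr Q$ is equivalent to $\lambda P+(1-\lambda)\delta[p]\wpr\lambda Q+(1-\lambda)\delta[p]$ for all $P$, $Q$, $p$, and $\lambda\in(0,1]$ if and only if $c^\circ=0$ on $\bM^\circ$.
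\item Every prior in every $M\in\bM^\circ$ is countably additive if and only if, whenever $\delta[p]\succ\delta[q]\succ\delta[r]$ and events $E_n$ decrease to $\emptyset$, some $n$ satisfies $\delta[rE_np]\wpr^*\delta[q]$.
\end{enumerate}
\end{corollary}

Parts (i)--(iii) remove finiteness and unboundedness from the characterizations in \citet{AN2026} of the expected MEU model and of their versions of the models of \citet{Sinander2025}, \citet{PTX2026}, and \citet{CFIL2022}. The condition in (iv) adapts the monotone continuity axiom of \citet{GMM2004}.

\subsection{Nonadditive costs}

Proposition~\ref{prop:dom} does not use Axiom~\ref{ax:ica}, so we can isolate the role of that axiom. An \emph{aggregator} is a function $G\colon I\times\bK\to[-\infty,\infty)$ that is nondecreasing in both arguments, with $\bK$ ordered by inclusion, and satisfies $\sup_{M\in\bK}G(t,M)=t$ for each $t\in I$. The case $G(t,M)=t-c(M)$ is Definition~\ref{def:cap}. In general, the cost $t-G(t,M)$ may depend on the gross payoff $t$.

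\begin{theorem}\label{thm:gen}
Assume Axiom~\ref{ax:reg}. Axioms~\ref{ax:mon}--\ref{ax:eaar} hold if and only if there are a vNM function $u$ of $\wpr$ and an aggregator $G$ such that
\[
P\mapsto\sup_{M\in\bK}G(V(P,M),M)
\]
represents $\wpr$. Given $u$, the greatest such aggregator is
\[
G^\star(t,M)=\inf\{U(Q)\mid V(Q,M)\ge t\}.
\]
For $G^\star$, the supremum is attained if $u$ has no maximum.
\end{theorem}

Optimization over perceptions therefore follows from the first five axioms. The sixth only makes the cost additive.

\subsection{Dual representation}

The dual model of \citet{AN2026}, which adds costs to the model of \citet{KZ2020}, extends in the same way.

\begin{corollary}\label{cor:dual}
The following are equivalent.
\begin{enumerate}
\item Axioms~\ref{ax:reg}--\ref{ax:irtc} and~\ref{ax:ica} hold, and $P\wpr Q$ implies $\lambda P+(1-\lambda)Q\wpr Q$ for all $\lambda\in[0,1]$.
\item $P\mapsto\min_{M\in\bK}[V(P,M)+c(M)]$ represents $\wpr$ for some vNM function of $\wpr$ and some lower semicontinuous $c\colon\bK\to[0,\infty]$ that has minimum zero and is nondecreasing in inclusion.
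\end{enumerate}
\end{corollary}

\subsection{Related literature}\label{sec:lit}

The model, the axioms, and the cost $c^\star$ are due to \citet{AN2026}. So is the use of $\wpr^*$ to find the smallest convex feasible set. We keep their restriction to finitely supported lotteries, and we do not revisit their comparative statics. The closest model without ex ante randomization is that of \citet{PTX2026}, in which the DM chooses a capacity at a cost.

For variational preferences over acts, \citet{MMR2006} allow bounded utility, identify a least cost, and obtain uniqueness when utility is unbounded. Our passage from local to global convexity follows their approach. The additional difficulty here is that the primitive ranks distributions over utility acts. One must first show that only their expected MEU values matter, which is the content of Proposition~\ref{prop:dom}. The cancellation property used there is familiar from \citet{DMO2004}. Uniqueness of monotone convex costs under unbounded utility goes back to \citet{DDMO2017} in the setting of menus. Theorem~\ref{thm:gen} uses quasiconvex duality in the manner of \citet{CMMM2011}, and \citet{HHT2025} take a similar step for information costs.

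The closest precedent for Theorem~\ref{thm:id} is \citet{ES2010}. They show that a locally Lipschitz convex function has a unique minimal dual representation when its domain is a convex Baire subset of a separable Banach space with dense affine hull. The idea that points of differentiability determine the minimal representation is theirs. Our domain need not be separable or Baire, so we use differentiability only on finite-dimensional faces and join the faces by compactness. The link between derivatives and relations such as $\wpr^*$, used in Proposition~\ref{prop:multi}, appears in \citet{GMM2004} and \citet{CMM2017}.

\appendix

\section{Preliminaries}

\subsection{Minimax}

We need a version of the minimax theorem of \citet{Fan1953} that allows infinite costs.

\begin{lemma}\label{lem:mm}
Let $A$ be a nonempty convex set and $B$ a nonempty compact convex subset of a topological vector space. Let $h\colon A\times B\to\R$ be convex in $a$, and affine and continuous in $b$. Let $\gamma\colon B\to[0,\infty]$ be convex and lower semicontinuous. If for each $a$ some $b$ satisfies $h(a,b)\ge\gamma(b)$, then a single $b$ satisfies it for all $a$.
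\end{lemma}

\begin{proof}
Suppose not. The sets $\{b\mid h(a,b)\ge\gamma(b)\}$ are closed, so those for some $a_1,\dots,a_n$ have empty intersection. The upper semicontinuous function $\min_ih(a_i,\cdot)-\gamma$ is then at most $-\eta$ on $B$, for some $\eta>0$. The nonempty convex set
\[
Y=\{y\in\R^n\mid\text{some }b\text{ has }y_i\le h(a_i,b)-\gamma(b)\text{ for all }i\}
\]
is disjoint from $(-\eta,\infty)^n$. Separation gives a probability vector $\lambda$ with $\lambda\cdot y\le-\eta$ on $Y$. For $a=\sum_i\lambda_ia_i$, convexity yields $h(a,b)-\gamma(b)\le-\eta$ whenever $\gamma(b)<\infty$. This contradicts the hypothesis.
\end{proof}

Unless stated otherwise, we apply the lemma with $\gamma=0$.

\subsection{Support functions}

The first lemma is standard; see \citet{GS1989}.

\begin{lemma}\label{lem:supp}
The map $M\mapsto H_M$ is an affine bijection from $\bK$ onto the set of superadditive, positively homogeneous $H\colon\Phi\to\R$ with $\inf\phi\le H(\phi)\le\sup\phi$ for all $\phi$. Moreover, $L\subseteq M$ if and only if $H_L\ge H_M$. The space $\bK$ is compact.
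\end{lemma}

\begin{proof}
Each $H_M$ has these properties, and the map is affine. Let $H$ have them. For each $\phi$, the Hahn--Banach theorem gives a linear $\ell\ge H$ with $\ell(\phi)=H(\phi)$. Since $\ell(\psi)\ge\inf\psi$ for all $\psi$, the functional $\ell$ is integration against a prior. So $H=H_M$, where $M$ is the set of priors whose integrals majorize $H$. The order statement, and hence injectivity, follows from weak$*$ separation. Finally, the image is closed in the compact product $\prod_\phi[\inf\phi,\sup\phi]$.
\end{proof}

We regard $\bK$ as a compact convex subset of $\R^\Phi$. Each $H_M$ is monotone and $1$-Lipschitz, and satisfies $H_M(\phi+t)=H_M(\phi)+t$ for $t\in\R$.

\begin{lemma}\label{lem:split}
Let $\phi_1,\dots,\phi_m,\psi_1,\dots,\psi_n\in\Phi$ and $a_i,b_j\ge0$. Suppose that $\sum_ia_iH_M(\phi_i)\ge\sum_jb_jH_M(\psi_j)$ for all $M\in\bK$. Then there are $w_{ij}\ge0$ and $t_i\in\R$ such that
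\[
\sum_iw_{ij}=b_j\ \text{ for all }j,\qquad\sum_it_i=0,\qquad a_i\phi_i\ge\sum_jw_{ij}\psi_j+t_i\ \text{ for all }i.
\]
\end{lemma}

\begin{proof}
Let $A$ be the set of $m$-tuples of priors, and $B$ the set of nonnegative matrices $w$ with $\sum_iw_{ij}=b_j$ for all $j$. Define
\[
h((\mu_i)_i,w)=\sum_i\int\Bigl(a_i\phi_i-\sum_jw_{ij}\psi_j\Bigr)\dd\mu_i .
\]
Given $(\mu_i)_i$, let $M$ be their convex hull. Let $w$ place each $b_j$ entirely on an index $i$ that minimizes $\int\psi_j\dd\mu_i$. Then $h\ge\sum_ia_iH_M(\phi_i)-\sum_jb_jH_M(\psi_j)\ge0$.

By Lemma~\ref{lem:mm}, a single $w$ makes $h\ge0$ for all tuples. Taking point masses shows that the numbers $t_i=\inf(a_i\phi_i-\sum_jw_{ij}\psi_j)$ have a nonnegative sum. Lower $t_1$ until the sum is zero.
\end{proof}

\section{Proofs}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:vnm}
Assume Axioms~\ref{ax:reg}, \ref{ax:mon}, and~\ref{ax:irtc}. Then $\wpr$ has a vNM function, and each lottery is indifferent to a constant act. The function $U$ represents $\wpr$ and is continuous along segments of lotteries.
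\end{lemma}

\begin{proof}
Axiom~\ref{ax:irtc} gives $\delta[\lambda p+(1-\lambda)q]\sim\lambda\delta[p]+(1-\lambda)\delta[q]$. So the ranking of constant acts is a mixture continuous weak order on $\lott(X)$. By Axiom~\ref{ax:mon}, indifference between $p$ and $q$ implies indifference between $\frac12p+\frac12r$ and $\frac12q+\frac12r$. These conditions yield a mixture linear representation $u$ of that ranking \citep{HM1953}.

Given $P$, choose constant acts $p_+$ and $p_-$ that bound all acts in $\supp P$ from above and below. Applying Axiom~\ref{ax:mon} to one act at a time gives
\begin{equation}\label{eq:bound}
\lambda\delta[p_+]+(1-\lambda)R\wpr\lambda P+(1-\lambda)R\wpr\lambda\delta[p_-]+(1-\lambda)R
\end{equation}
for all $\lambda$ and $R$. Take $\lambda=1$. By Axiom~\ref{ax:reg} and the connectedness of $[0,1]$, $P$ is indifferent to a mixture of $p_+$ and $p_-$. Hence $U$ is well defined and represents $\wpr$, and $u$ is nonconstant.

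Along a segment, the sets $\{U\ge t\}$ and $\{U\le t\}$ are closed for $t\in I$ by Axiom~\ref{ax:reg}. For $t\notin I$, each is empty or the whole segment. This proves continuity.
\end{proof}

Adding a constant to $u$ shifts $U$, $V$, and $v_P$ by that constant and leaves all costs unchanged. From now on, we normalize $u$ so that $0$ is interior to $I$, and we fix $o\in\lott(X)$ with $u(o)=0$.

\begin{lemma}\label{lem:cone}
Assume Axioms~\ref{ax:reg}, \ref{ax:mon}, and~\ref{ax:irtc}. The set $C=\{\alpha(P-Q)\mid\alpha\ge0,\ P\wpr^*Q\}$ is a convex cone of signed measures on $\cF$. For lotteries $P$ and $Q$, we have $P-Q\in C$ if and only if $P\wpr^*Q$.
\end{lemma}

\begin{proof}
By definition, $\wpr^*$ is reflexive and transitive, and it is preserved when both sides are mixed with a common lottery. Thus $P\wpr^*Q$ and $P'\wpr^*Q'$ imply $\lambda P+(1-\lambda)P'\wpr^*\lambda Q+(1-\lambda)Q'$. So $C$ is a convex cone.

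We claim that $\varepsilon P+(1-\varepsilon)R\wpr^*\varepsilon Q+(1-\varepsilon)R$ with $\varepsilon\in(0,1)$ implies $P\wpr^*Q$. For $n\ge2$ and $0\le k\le n$, let
\[
T_k=\frac{k\varepsilon P+(n-k)\varepsilon Q+(1-\varepsilon)R}{n\varepsilon+1-\varepsilon}.
\]
The pair $(T_{k+1},T_k)$ arises from the given pair by mixing with a common lottery, so $T_{k+1}\wpr^*T_k$. By transitivity,
\[
\varepsilon_nP+(1-\varepsilon_n)R\wpr^*\varepsilon_nQ+(1-\varepsilon_n)R,\qquad\varepsilon_n=\frac{n\varepsilon}{n\varepsilon+1-\varepsilon}\to1.
\]
Mix both sides with any fixed lottery and use the continuity of $U$ along segments. This proves the claim.

Now let $P-Q=\alpha(P'-Q')$ with $\alpha>0$ and $P'\wpr^*Q'$. For $\varepsilon=1/(1+\alpha)$,
\[
\varepsilon P+(1-\varepsilon)Q'=\varepsilon Q+(1-\varepsilon)P'\wpr^*\varepsilon Q+(1-\varepsilon)Q'.
\]
The claim gives $P\wpr^*Q$. The case $\alpha=0$ and the converse are immediate.
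\end{proof}

\subsection{Proof of Proposition~\ref{prop:dom}}

Each comparison required by Axioms~\ref{ax:mon}--\ref{ax:irtc} is an instance of dominance, because $H_M$ is monotone and concave and $H_M(\lambda\phi+t)=\lambda H_M(\phi)+t$. This proves the ``if'' part.

Assume Axioms~\ref{ax:reg}--\ref{ax:irtc}. For signed measures, write $x\unrhd y$ if $x-y\in C$. This preorder is compatible with sums and nonnegative multiples. Put $[f]=\delta[f]-\delta[o]$. The axioms, with induction on the number of acts, give:
\begin{itemize}
\item[(a)] $[f]\unrhd[g]$ if $u\circ f\ge u\circ g$;
\item[(b)] $[\sum_j\lambda_jg_j]\unrhd\sum_j\lambda_j[g_j]$ for each probability vector $(\lambda_j)_j$;
\item[(c)] the reverse of (b) also holds if at most one $g_j$ is nonconstant.
\end{itemize}
We first show that, for $a,w_j\ge0$,
\begin{equation}\label{eq:key}
a\,(u\circ f)\ge\sum_jw_j\,(u\circ g_j)\quad\Longrightarrow\quad a[f]\unrhd\sum_jw_j[g_j].
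\end{equation}
Take $N>\max\{a,\sum_jw_j\}$, and let
\[
f'=\frac aNf+\Bigl(1-\frac aN\Bigr)o,\qquad g'=\sum_j\frac{w_j}Ng_j+\Bigl(1-\sum_j\frac{w_j}N\Bigr)o.
\]
Both acts lie in $\cF$, and $u\circ f'\ge u\circ g'$. By (c), (a), and (b) in turn, $\frac aN[f]\unrhd[f']\unrhd[g']\unrhd\sum_j\frac{w_j}N[g_j]$. This proves \eqref{eq:key}.

Let $P=\sum_{i=1}^ma_i\delta[f_i]$ dominate $Q=\sum_jb_j\delta[g_j]$. Apply Lemma~\ref{lem:split} to $\phi_i=u\circ f_i$ and $\psi_j=u\circ g_j$. For large $\beta>0$, there are constant acts $p_i$ with $\beta u(p_i)=t_i$. By \eqref{eq:key},
\[
a_i[f_i]\unrhd\sum_jw_{ij}[g_j]+\beta[p_i]\qquad\text{for each }i.
\]
Since $\sum_iu(p_i)=0$, (c) and (a) give $\frac1m\sum_i[p_i]\unrhd[\frac1m\sum_ip_i]\unrhd[o]=0$. Summing over $i$ therefore yields $P-\delta[o]\unrhd Q-\delta[o]$. By Lemma~\ref{lem:cone}, $P\wpr^*Q$, and hence $P\wpr Q$. \qed

\subsection{Proof of Theorem~\ref{thm:rep}}

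Suppose that $\wpr$ has a representation, and consider its utility function. It is nonconstant, and it is Lipschitz along segments because its values at $P$ and $Q$ differ by at most $\max_M|V(P,M)-V(Q,M)|$. This gives Axiom~\ref{ax:reg}. It respects dominance, which gives Axioms~\ref{ax:mon}--\ref{ax:irtc}. It is convex, which gives Axiom~\ref{ax:eaar}. Its value at $\lambda P+(1-\lambda)\delta[p]$ is $(1-\lambda)u(p)$ plus a term that does not depend on $p$, which gives Axiom~\ref{ax:ica}.

Conversely, assume the six axioms, and let $u$ be any vNM function of $\wpr$. For $\lambda\in(0,1)$, put $U_\lambda(P)=U(\lambda P+(1-\lambda)\delta[o])$. By Lemma~\ref{lem:vnm}, $U_\lambda$ is continuous along segments, and $U_\lambda(P)\to U(P)$ as $\lambda\to1$.

\emph{Step 1: for all $P$, $p$, and $\lambda\in(0,1)$,}
\begin{equation}\label{eq:trans}
U(\lambda P+(1-\lambda)\delta[p])=U_\lambda(P)+(1-\lambda)u(p).
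\end{equation}
By \eqref{eq:bound}, $U_\lambda(P)$ lies between $\lambda u(p_-)$ and $\lambda u(p_+)$. So it equals $\lambda u(r)$ for some constant act $r$. Then $\lambda P+(1-\lambda)\delta[o]\sim\lambda\delta[r]+(1-\lambda)\delta[o]$. Axiom~\ref{ax:ica} lets us replace $o$ by $p$, which gives \eqref{eq:trans}.

\emph{Step 2: for all $P$ and $Q$,}
\begin{equation}\label{eq:niv}
U(P)-U(Q)\le\max_{M\in\bK}[V(P,M)-V(Q,M)].
\end{equation}
Call the right side $d$, and fix $\lambda\in(0,1)$. For large $n$, some $p$ satisfies $(1-\lambda)u(p)=\lambda d/n$. Let $R_k=\frac knP+(1-\frac kn)Q$. For $0\le k<n$, the lottery $\lambda R_k+(1-\lambda)\delta[p]$ dominates $\lambda R_{k+1}+(1-\lambda)\delta[o]$. Proposition~\ref{prop:dom} and \eqref{eq:trans} give $U_\lambda(R_{k+1})\le U_\lambda(R_k)+\lambda d/n$. Sum over $k$ and let $\lambda\to1$.

\emph{Step 3: $U$ is convex.} Fix $\lambda\in(0,1)$. Suppose first that $U_\lambda(P)-U_\lambda(Q)=(1-\lambda)u(p)$ for some $p$. By \eqref{eq:trans}, the lotteries $\lambda P+(1-\lambda)\delta[o]$ and $\lambda Q+(1-\lambda)\delta[p]$ both have utility $U_\lambda(P)$. By Axiom~\ref{ax:irtc}, their mixture with weights $\alpha$ and $1-\alpha$ is indifferent to
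\[
\lambda(\alpha P+(1-\alpha)Q)+(1-\lambda)\delta[\alpha o+(1-\alpha)p].
\]
Axiom~\ref{ax:eaar} and \eqref{eq:trans} thus give $U_\lambda(\alpha P+(1-\alpha)Q)+(1-\lambda)(1-\alpha)u(p)\le U_\lambda(P)$. Equivalently,
\begin{equation}\label{eq:cvx}
U_\lambda(\alpha P+(1-\alpha)Q)\le\alpha U_\lambda(P)+(1-\alpha)U_\lambda(Q).
\end{equation}
Now take any segment. Since $U_\lambda$ is continuous on it and $0$ is interior to $I$, each point of the segment has a neighborhood in which every pair admits such a $p$. So $U_\lambda$ is locally convex on the segment, hence convex on it. Let $\lambda\to1$.

\emph{Step 4: the representation.} Fix $P$, and let
\[
h(Q,M)=U(Q)-U(P)+V(P,M)-V(Q,M).
\]
This is convex in $Q$ by Step 3. By Step 2, each $Q$ has some $M$ with $h(Q,M)\ge0$. Lemma~\ref{lem:mm} gives a single $M$ that works for all $Q$, which means that $c^\star(M)=V(P,M)-U(P)$. By definition, $V(P,L)-c^\star(L)\le U(P)$ for every $L$. Hence
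\[
U(P)=\max_{M\in\bK}[V(P,M)-c^\star(M)].
\]
Taking $P=\delta[o]$ shows that $\min c^\star=0$. Finally, $c^\star$ is a supremum of continuous affine functions that are nonincreasing in inclusion. So $(\bK,c^\star)$ is a convex cost structure. \qed

\subsection{Proof of Proposition~\ref{prop:indep}}

Fix $x\in X$, and let $u(p)=p(\{x\})$, which has range $[0,1]$. Take $\omega_0,\omega_1$ and $\phi_0,\phi_1$ as in Example~\ref{ex:bdd}, and put $y_i(P)=\int\phi_i\dd P$. We describe acts by their pairs $(\phi_0,\phi_1)$. Consider the following utility functions.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cll}\hline
Axiom & Utility & Violation\\\hline
\ref{ax:reg} & $0$ & no strict preference\\
\ref{ax:mon} & $2y_1-y_0$ & $(1,0)$ is worse than $(0,0)$\\
\ref{ax:aepr} & $\int\max\{\phi_0,\phi_1\}\dd P$ & mixing $(1,0)$ and $(0,1)$ evenly\\
\ref{ax:irtc} & $\int\sqrt{\phi_0}\dd P$ & mixing $(1,1)$ and $(0,0)$ evenly\\
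\ref{ax:eaar} & $\min\{y_0,y_1\}$ & mixing $(1,0)$ and $(0,1)$ evenly\\
\ref{ax:ica} & $y_0^2+y_1^2$ & see below\\\hline
\end{tabular}
\end{center}
For the last row, mix each of $(1,0)$ and $(\frac23,\frac23)$ evenly with a constant act. With $(0,0)$, the utilities are $\frac14>\frac29$. With $(1,1)$, they are $\frac54<\frac{25}{18}$.

The first row satisfies Axioms~\ref{ax:mon}--\ref{ax:ica} trivially. The other rows are nonconstant, are continuous along segments, and rank constant acts by $u$. Rows 3--6 are monotone. Rows 2, 5, and 6 depend only on $(y_0,y_1)$, so they are indifferent to timing. Row 3 satisfies Axiom~\ref{ax:irtc}, and row 4 satisfies Axiom~\ref{ax:aepr} by concavity. Rows 2--4 are affine in $P$, so they satisfy Axioms~\ref{ax:eaar} and~\ref{ax:ica}. Row 5 satisfies Axiom~\ref{ax:ica} because it commutes with adding constants, and row 6 satisfies Axiom~\ref{ax:eaar} because it is convex. \qed

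\subsection{Proof of Theorem~\ref{thm:id}}

By richness, each finitely valued $\phi\in\Phi$ is a positive multiple of some $u\circ f$. Such functions are dense in $\Phi$, and each $H_M$ is $1$-Lipschitz. Hence equality, inclusion, and convergence in $\bK$ can all be tested on the numbers $H_M(u\circ f)$, $f\in\cF$.

Let $M$ be optimal at a smooth $P$ in a representation $\langle u,(\bM,c)\rangle$. The affine function $V(\cdot,M)-c(M)$ lies below $U$ and equals it at $P$. Since $P$ is in the relative interior of $\lott(\supp P)$, this function is the tangent to $U$ on that simplex. Therefore
\begin{equation}\label{eq:env}
v_P(f)=H_M(u\circ f)-c(M)\qquad\text{for all }f\in\supp P.
\end{equation}
The nets below are indexed by pairs $d=(S,n)$ of a finite $S\subseteq\cF$ and a positive integer $n$, directed by $\subseteq$ and $\le$.

\emph{Step 1: if $(M,k)$ is revealed and $\langle u,(\bM,c)\rangle$ is a representation, then $M\in\bM$ and $c(M)\le k$.} For $d=(S,n)$, take $P_d$ as in Definition~\ref{def:rev} with $\varepsilon=1/n$. Let $M_d\in\bM$ be optimal at $P_d$. By \eqref{eq:env},
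\[
H_{M_d}(u\circ f)-c(M_d)\to H_M(u\circ f)-k\qquad\text{for each }f\in\cF.
\]
Taking $f=o$ gives $c(M_d)\to k$, and then $M_d\to M$. The claim follows because $\bM$ is closed and $c$ is lower semicontinuous. In particular, $k\ge0$.

\emph{Step 2: for each $P$, some revealed $(M,k)$ satisfies $U(P)=V(P,M)-k$.} Consider the indices $d=(S,n)$ with $S\supseteq\supp P$. A finite convex function on a finite-dimensional open convex set is differentiable on a dense subset \citep[Theorem 25.5]{Rockafellar1970}. So there is a smooth $P_d$ with support $S$ that is close enough to $P$ for
\[
\max_{M\in\bK}|V(P_d,M)-V(P,M)|\le1/n.
\]
By \eqref{eq:niv}, $|U(P_d)-U(P)|\le1/n$. Let $M_d$ be optimal at $P_d$ for $(\bK,c^\star)$, and put $k_d=c^\star(M_d)$. Then
\[
|V(P,M_d)-k_d-U(P)|\le2/n.
\]
Thus $(k_d)$ is bounded, and a subnet of $(M_d,k_d)$ converges to some $(M,k)$ with $U(P)=V(P,M)-k$. Along this subnet, each $f$ eventually lies in $\supp P_d$, and \eqref{eq:env} gives $v_{P_d}(f)\to H_M(u\circ f)-k$. Hence $(M,k)$ is revealed.

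\emph{Part (i).} Let $\langle u,(\bM,c)\rangle$ be a representation. Since $V(P,M)-c(M)\le U(P)$ for all $P$, we have $c\ge c^\star$ on $\bM$. Step 1 gives $\bM^\circ\subseteq\bM$. If $M\in\bM$ and $(L,k)$ is revealed with $L\subseteq M$, then $c(M)\le c(L)\le k$. So $c\le c^\circ$ on $\bM$.

Conversely, suppose that these conditions hold. Then $V(P,M)-c(M)\le U(P)$ for all $M\in\bM$. For the pair in Step 2, we have $M\in\bM$ and $c(M)\le c^\circ(M)\le k$, so equality is attained.

\emph{Part (ii).} By Definition~\ref{def:rev}, the set of revealed pairs is closed, and by Step 1 it lies in $\bK\times[0,\infty)$. Inclusion is a closed relation on $\bK$. Hence the infimum defining $c^\circ$ is attained when it is finite. Moreover, $\{c^\circ\le t\}$ is the projection to the first coordinate of the compact set
\[
\{(M,L,k)\mid(L,k)\text{ is revealed},\ L\subseteq M,\ k\le t\}.
\]
So $c^\circ$ is lower semicontinuous, and it is clearly nonincreasing in inclusion. Applying (i) to $(\bK,c^\star)$ gives $0\le c^\star\le c^\circ$. Step 2 with $P=\delta[o]$ yields a revealed pair $(M,0)$, so both functions vanish at a point of $\bM^\circ$. Both restrictions are therefore cost structures, and (i) applies.

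\emph{Part (iii).} Here $\Phi$ is finite-dimensional. Convergence in $\bK$ then implies uniform convergence of $H_M$ on the bounded set $\{u\circ f\mid f\in\cF\}$. So $c^\star$ is finite and continuous. The net in Step 1, taken for $(\bK,c^\star)$, shows that $k=c^\star(M)$ for every revealed $(M,k)$. The revealed pairs thus form a closed subset of the compact graph of $c^\star$, and their projection is all of $\bM^\circ$. Hence $c^\circ\le c^\star$ on $\bM^\circ$. \qed

\subsection{Proof of Proposition~\ref{prop:multi}}

If $V(P,\cdot)\ge V(Q,\cdot)$ on $\bM^\circ$, then $P\wpr^*Q$ because $\bM^\circ$ is the feasible set of a representation. Conversely, let $P\wpr^*Q$, and let $(M,k)$ be revealed. For $S=\supp P\cup\supp Q$ and $\varepsilon>0$, take a smooth $R$ as in Definition~\ref{def:rev}. Differentiating
\[
U(\lambda P+(1-\lambda)R)\ge U(\lambda Q+(1-\lambda)R)
\]
at $\lambda=0$ gives $\int v_R\dd P\ge\int v_R\dd Q$. Thus $V(P,M)\ge V(Q,M)-2\varepsilon$ for every $\varepsilon>0$. The set of $M$ with $V(P,M)\ge V(Q,M)$ is closed and convex, so it includes $\bM^*$.

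For uniqueness, let $\bL$ and $\bL'$ be compact convex sets that can both replace $\bM^\circ$. They are nonempty, since $\wpr^*$ ranks some constant acts strictly. Suppose that $M'\in\bL'\setminus\bL$. Separation in $\R^\Phi$ gives finitely many $\alpha_i\in\R$ and $\phi_i\in\Phi$ with
\[
\min_{M\in\bL}\sum_i\alpha_iH_M(\phi_i)>0>\sum_i\alpha_iH_{M'}(\phi_i),
\]
where the separating constant is absorbed by a constant $\phi_i$. By approximation and scaling, we may assume that $\phi_i=u\circ f_i$ and $\sum_i|\alpha_i|\le1$. Let $P$ put weight $\alpha_i^+$ on each $f_i$, let $Q$ put weight $\alpha_i^-$ on each $f_i$, and let both put the remaining weight on $o$. Then $V(P,\cdot)-V(Q,\cdot)$ is positive on $\bL$ and negative at $M'$, a contradiction. By symmetry, $\bL=\bL'$. \qed

\subsection{Proof of Theorem~\ref{thm:cvx}}

By Theorem~\ref{thm:id}(ii), $W(V(P,\cdot))=U(P)$, so $\bar c\ge c^\star$. Since $W(x)\ge x(M)-c^\circ(M)$, we also have $\bar c\le c^\circ$. The formula for $W$ applies to any continuous function on $\bK$. It is convex and commutes with adding constants.

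\emph{Part (i).} Sufficiency follows from Theorem~\ref{thm:id}(i) and $\bar c\le c^\circ$. The function $\bar c$ is convex, lower semicontinuous, and nonincreasing in inclusion, and it vanishes wherever $c^\circ$ does. So both bounds define convex cost structures on each compact convex $\bM\supseteq\bM^*$.

Now let $\langle u,(\bM,c)\rangle$ be a convex representation. Theorem~\ref{thm:id} gives $\bM^*\subseteq\bM$ and $c\ge c^\star$. Fix $M\in\bM$ with $k=\bar c(M)<\infty$. If $c^\circ(L)<\infty$, then Step 1 of the proof of Theorem~\ref{thm:id} gives $L'\in\bM$ with $L'\subseteq L$ and $c(L')\le c^\circ(L)$. Each $x\in\cA$ is nonincreasing in inclusion, so
\[
\max_{L\in\bM}[x(L)-c(L)]\ge W(x)\ge x(M)-k.
\]
Apply Lemma~\ref{lem:mm} on $\cA\times\bM$ with $h(x,L)=x(L)-x(M)+k$ and $\gamma=c$. It gives $L\in\bM$ such that
\[
x(L)-x(M)+k\ge c(L)\qquad\text{for all }x\in\cA.
\]
Taking $x=0$ gives $c(L)\le k$. Taking $x=\alpha V(\delta[f],\cdot)$ and letting $\alpha\to\infty$ gives $H_L(u\circ f)\ge H_M(u\circ f)$ for all $f$, so $L\subseteq M$. Hence $c(M)\le c(L)\le\bar c(M)$.

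\emph{Part (ii).} Let $M$ be optimal at $R=\lambda R'+(1-\lambda)\delta[p]$, where $\lambda<1$. Since every representing cost is at least $c^\star$, we have $V(R,M)-U(R)=c^\star(M)<\infty$. Fix $x=\alpha V(P,\cdot)\in\cA$. For small $\eta>0$,
\[
Q=(1-\eta)\lambda R'+\eta\alpha P+\bigl(1-(1-\eta)\lambda-\eta\alpha\bigr)\delta[o]
\]
is a lottery. The function $y=(1-\eta)V(R,\cdot)+\eta x$ differs from $V(Q,\cdot)$ by a constant. By the convexity of $W$,
\[
c^\star(M)\ge V(Q,M)-U(Q)=y(M)-W(y)\ge(1-\eta)c^\star(M)+\eta[x(M)-W(x)].
\]
Thus $x(M)-W(x)\le c^\star(M)$ for all $x\in\cA$.

\emph{Part (iii).} Fix $x=\alpha V(P,\cdot)$ and $\varepsilon>0$. For each $f\in\supp P$, choose a finitely valued $\psi_f\in\Phi$ within $\varepsilon$ of $\alpha(u\circ f)$. Since $I$ includes a half-line, there are $t\in\R$ and simple acts $g_f$ with $u\circ g_f=\psi_f-t$. For $Q=\sum_fP(f)\delta[g_f]$, we have $|V(Q,\cdot)+t-x|\le\varepsilon$ on $\bK$. Hence, for every $M$,
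\[
x(M)-W(x)\le V(Q,M)-U(Q)+2\varepsilon\le c^\star(M)+2\varepsilon.
\]

\emph{Part (iv)} is Example~\ref{ex:bdd}. \qed

\subsection{Proof of Corollary~\ref{cor:spec}}

(i) If $\bM^\circ$ has one element, then $U$ is affine and the condition holds. Conversely, the condition makes \eqref{eq:cvx} an equality, so $U$ is affine by the argument of that step. Then $v_P(f)=U(\delta[f])$ for all $P$ and $f$. Every revealed $(M,k)$ thus satisfies $H_M(u\circ f)-k=U(\delta[f])$ for all $f$, which determines it.

(ii) By Proposition~\ref{prop:multi}, indifference for the pair $f,g$ means that each $H_M$ with $M\in\bM^\circ$ is affine between $u\circ f$ and $u\circ g$. This holds for all pairs exactly when each such $H_M$ is linear, that is, when $M$ is a singleton. It holds for all comonotonic pairs exactly when each such $H_M$ is additive on comonotonic functions. By \citet{Schmeidler1986}, a normalized monotone functional is comonotonically additive and superadditive if and only if it is the Choquet integral of a convex capacity. That integral is the minimum of the integrals over the core. Lemma~\ref{lem:supp} completes the argument.

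(iii) If $c^\circ=0$ on $\bM^\circ$, then $U=\max_{M\in\bM^\circ}V(\cdot,M)$, which satisfies the condition. Conversely, apply the condition to $P\sim\delta[\bar P]$. This gives $U(\lambda P+(1-\lambda)\delta[o])=\lambda U(P)$, so $v_P(o)=0$ for all $P$. Every revealed pair therefore has $k=0$. The revealed pairs form a closed set, so they are exactly $\bM^\circ\times\{0\}$.

(iv) We have $H_M(u\circ rEp)=u(p)-(u(p)-u(r))\max_{\mu\in M}\mu(E)$ when $u(p)>u(r)$. By Proposition~\ref{prop:multi}, the condition says that
\[
\max_{M\in\bM^\circ}\max_{\mu\in M}\mu(E_n)\to0\qquad\text{whenever }E_n\downarrow\emptyset.
\]
This implies countable additivity. For the converse, apply Dini's theorem first to $\mu\mapsto\mu(E_n)$ on each $M\in\bM^\circ$. Then apply it to $M\mapsto\max_{\mu\in M}\mu(E_n)=-H_M(-1_{E_n})$ on $\bM^\circ$. \qed

\subsection{Proof of Theorem~\ref{thm:gen}}

A function of the stated form respects dominance, which gives Axioms~\ref{ax:mon}--\ref{ax:irtc}. It is a supremum of quasiconvex functions, which gives Axiom~\ref{ax:eaar}. It equals $u$ on constant acts, so it equals $U$. If $V(Q,M)\ge t$, then $G(t,M)\le G(V(Q,M),M)\le U(Q)$. Hence $G\le G^\star$.

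Conversely, assume Axioms~\ref{ax:reg}--\ref{ax:eaar}. The function $G^\star$ is nondecreasing in both arguments, and $G^\star(V(P,M),M)\le U(P)$ for all $P$ and $M$. If $U(P)=\inf I$, equality holds for every $M$.

Otherwise, take any $r$ with $\inf I<r<U(P)$, and a constant act $q$ with $u(q)<r$. By continuity, $P'=\lambda P+(1-\lambda)\delta[q]$ has $U(P')>r$ for some $\lambda\in(0,1)$. The set $A=\{Q\mid U(Q)\le r\}$ is convex by Axiom~\ref{ax:eaar}. By Proposition~\ref{prop:dom}, none of its members dominates $P'$. Lemma~\ref{lem:mm} therefore gives $M$ with $V(P',M)\ge V(Q,M)$ for all $Q\in A$.

Since $A$ contains a constant act of utility $r$, we have $V(P',M)\ge r>u(q)$. Hence $V(P,M)>V(P',M)$. So every $Q$ with $V(Q,M)\ge V(P,M)$ lies outside $A$, and $G^\star(V(P,M),M)\ge r$. Letting $r\uparrow U(P)$ gives $U(P)=\sup_MG^\star(V(P,M),M)$. Applied to constant acts, this identity shows that $G^\star$ is an aggregator.

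Finally, suppose that $u$ has no maximum and $U(P)>\inf I$. The same argument with $A=\{Q\mid U(Q)<U(P)\}$ gives $M$ with $V(P,M)\ge V(Q,M)$ for all $Q\in A$. Given $Q\in A$, choose $p$ with $u(p)>V(Q,M)$. Mixing $Q$ with a small weight on $\delta[p]$ stays in $A$ and strictly raises $V(\cdot,M)$. So $V(Q,M)<V(P,M)$ on $A$, and $G^\star(V(P,M),M)=U(P)$. \qed

\subsection{Proof of Corollary~\ref{cor:dual}}

That (ii) implies (i) follows as in Theorem~\ref{thm:rep}, with concavity in place of convexity. Assume (i). Steps 1 and 2 of the proof of Theorem~\ref{thm:rep} do not use Axiom~\ref{ax:eaar}. In Step 3, inequality \eqref{eq:cvx} reverses, so $U$ is concave.

Fix $P$. The function $h(Q,M)=V(Q,M)-V(P,M)-U(Q)+U(P)$ is convex in $Q$. By \eqref{eq:niv}, each $Q$ has some $M$ with $h(Q,M)\ge0$. Lemma~\ref{lem:mm} gives $M$ at which $c(M)=\sup_Q[U(Q)-V(Q,M)]$ equals $U(P)-V(P,M)$. Thus $U(P)=\min_{M\in\bK}[V(P,M)+c(M)]$. The function $c$ is lower semicontinuous and nondecreasing in inclusion, and taking $P=\delta[o]$ shows that its minimum is zero. \qed

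\end{document}
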